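\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Gscr}{\mathcal{G}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\Uscr}{\mathcal{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hoch}{Hoch}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
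\newtheorem{theorems}[lemmas]{Theorem}
\theoremstyle{definition}
\newtheorem{definitions}[lemmas]{Definition}
\newtheorem{examples}[lemmas]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[lemmas]{Remark}

\title{A short proof of global formality in the algebraic case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Deformation quantization, formality, poly-differential operators}

\begin{document}
\begin{abstract}
We give a short proof that the sheaves of poly-vector fields and of
poly-differential operators on a smooth variety are isomorphic in the
homotopy category of sheaves of DG-Lie algebras. We adjoin generic
coordinates to the structure sheaf, as differential indeterminates, and we
write Kontsevich's local formula in these coordinates. No Taylor expansions,
completed tensor products or operads are needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and motivation}
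The purpose of this paper is to simplify the passage from local to global in
algebraic deformation quantization, as carried out in \cite{Ko2,Ye,VdB}.

\medskip

Let $X$ be a smooth scheme over a field $k$ containing $\RR$, for instance
$k=\CC$. Denote its tangent sheaf by $\Tscr_X$ and its sheaf of differential
operators by $\Dscr_X$. The sheaves of poly-vector fields and of
poly-differential operators are
\[
\Tscr_X^{\poly,m}=\wedge^m_{\Oscr_X}\Tscr_X,\qquad
\Dscr_X^{\poly,m}=\Dscr_X\otimes_{\Oscr_X}\cdots\otimes_{\Oscr_X}\Dscr_X
\quad\text{($m$ factors),}
\]
where $m\ge 0$ and $P_1\otimes\cdots\otimes P_m$ stands for the Hochschild
cochain $(f_1,\ldots,f_m)\mapsto P_1(f_1)\cdots P_m(f_m)$. After a shift by
one both are sheaves of DG-Lie algebras. The first carries the Schouten
bracket and the zero differential, the second the Gerstenhaber bracket and
the Hochschild differential. They govern Poisson brackets on $X$ and
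non-commutative deformations of $X$ respectively, and the following result
is what allows one to quantize (see \cite[\S1]{VdB}).

\begin{theorem}[{\cite[Thm 0.2]{Ye}, \cite[Thm 1.1]{VdB}}]\label{main}
The sheaves $\Tscr_X^{\poly}[1]$ and $\Dscr_X^{\poly}[1]$ are connected by a
chain of quasi-isomorphisms of sheaves of DG-Lie algebras. The induced
isomorphism $\Tscr_X^{\poly}\to H^\cdot(\Dscr_X^{\poly})$ is the HKR map,
given in local parameters by
\begin{equation}\label{hkr}
\partial_{i_1}\wedge\cdots\wedge\partial_{i_m}\mapsto
\frac1{m!}\sum_{\sigma\in S_m}(-1)^\sigma
\partial_{i_{\sigma(1)}}\otimes\cdots\otimes\partial_{i_{\sigma(m)}}.
\end{equation}
The chain involves no choices on $X$. It is natural for \'etale maps, and in
particular for automorphisms.
\end{theorem}

Like \cite{Ye,VdB} we start from Kontsevich's $L_\infty$-morphism $\Uscr$ for
affine space (Theorem \ref{local} below). Beyond this we use only the
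Poincar\'e lemma for polynomial rings and the bar-cobar construction.

\medskip

The idea is the following. The formula for $\Uscr$ requires coordinates,
which $X$ need not have. So we adjoin to $\Oscr_X$ unknown functions
$y_1,\ldots,y_d$, where $d=\dim X$, together with all their derivatives, and
we invert their Jacobian. Let $(C,\delta)$ be the De Rham complex of the
resulting algebra relative to $\Oscr_X$. Vector fields on $X$ act on $C$,
and the chain rule defines \emph{global} vector fields
$\xi_i=\partial/\partial y_i$ on $X$ with coefficients in $C$. We write
$\Uscr$ in the coordinates $y_i$ and put
\begin{equation}\label{formula}
F_n(\gamma_1\cdots\gamma_n)=\sum_{j\ge0}\frac1{j!}\,
\Uscr_{n+j}(\omega^j\gamma_1\cdots\gamma_n),
\qquad \omega=\sum_i(\delta y_i)\,\xi_i .
\end{equation}
This is a finite sum. For $\gamma_i\in\Tscr_X^{\poly}$ its coefficients lie
in a subalgebra $A\subset C$ which is locally the De Rham complex of a
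polynomial ring over $\Oscr_X$. We obtain quasi-isomorphisms
\[
\Tscr_X^{\poly}[1]\xrightarrow{\ F\ }A\otimes_{\Oscr_X}\Dscr_X^{\poly}[1]
\longleftarrow\Dscr_X^{\poly}[1],
\]
the first one being an $L_\infty$-morphism, and the theorem follows.

\medskip

Let us compare this with earlier work. Globalization by means of
Gelfand-Kazhdan formal geometry \cite{GK}, and the use of the vanishing
properties (P4) and (P5) for this purpose, are due to Kontsevich
\cite[\S7]{Ko1}, \cite{Ko2}. The twist by a Maurer-Cartan form, as in
\eqref{formula}, is used by Dolgushev \cite{Do} and Yekutieli \cite{Ye}. The
proof closest to ours is that of Van den Bergh \cite{VdB}. From it we take
the idea of avoiding all choices by using the De Rham complex of a bundle of
affine spaces, and also the use of contractions to perform descent. His
method was extended to Lie algebroids in \cite{CVdB}, and Dolgushev, Rogers
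and Willwacher \cite{DRW} freed his resolution from formal schemes.

In all these proofs one expands functions as power series in auxiliary
variables and applies $\Uscr$ in those variables. One then has to identify a
completed complex of fiberwise operators with a resolution of
$\Dscr_X^{\poly}$, and likewise for $\Tscr^{\poly}_X$. \emph{This step is
absent from our proof.} We apply $\Uscr$ along $X$ itself, using the fact
that jets of maps \emph{from} $X$ carry a flat connection. That fact is
classical: $\delta$ is the vertical differential of the variational
bicomplex \cite{An}, \cite[\S2.3]{BD}. But we have not seen it used in this
way. As a result the three complexes above consist of quasi-coherent sheaves
and carry no topology, $\Tscr_X^{\poly}$ need not be resolved, and the map on
cohomology is read off from \eqref{formula} without a spectral sequence.

Dolgushev, Tamarkin and Tsygan \cite{DTT} avoid formal geometry by a
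different route. Their argument rests on Deligne's conjecture, the formality
of the little disks operad and Koszul duality for Gerstenhaber algebras. It
also takes care of the cup product, which we do not consider.

\medskip

The paper is organized as follows. In \S\ref{reminder} we recall the local
theorem and note that it holds with coefficients in a graded algebra. In
\S\ref{generic} we construct $C$, $\omega$ and $A$. Theorem \ref{main} is
proved in \S\ref{global}.

\section{Notations and conventions}
Unadorned tensor products are over $k$. The Koszul sign rule is in force
throughout, so derivations, commutators and symmetric algebras are meant in
the graded sense. Treating the components of $X$ separately, we assume that
$X$ has pure dimension $d$.

A \emph{system of parameters} of a smooth $k$-algebra $R$ is a sequence
$x_1,\ldots,x_d\in R$ whose differentials form a basis of $\Omega^1_{R/k}$.
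The dual basis $\partial_1,\ldots,\partial_d$ of $\Der(R)$ consists of
commuting derivations, and the monomials $\partial^\alpha$,
$\alpha\in\NN^d$, form an $R$-basis of the ring $D(R)$ of differential
operators. We write $T^{\poly}(R)$ and $D^{\poly}(R)$ for the poly-vector
fields and the poly-differential operators on $\Spec R$.

\section{Reminder on the local formality theorem}\label{reminder}
\subsection{Hochschild cochains}
Let $C$ be a graded commutative $k$-algebra with multiplication $\mu$. A map
$\phi:C^{\otimes m}\to C$ of degree $p$ is called a cochain of \emph{arity}
$m$ and \emph{weight} $p$. We give it the total degree $|\phi|=m+p-1$. If
$\psi$ has arity $n$ and weight $q$ then we put
\begin{equation}\label{gerst}
\begin{split}
\phi\bullet\psi&=(-1)^{(m-1)q}\sum_{i=1}^m(-1)^{(i-1)(n-1)}
\phi\circ(\id^{\otimes (i-1)}\otimes\psi\otimes\id^{\otimes (m-i)}),\\
[\phi,\psi]&=\phi\bullet\psi-(-1)^{|\phi||\psi|}\psi\bullet\phi .
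\end{split}
\end{equation}
This is the Gerstenhaber bracket. In arity one it is the commutator. With the
Hochschild differential $b=[\mu,-]$ the cochains span a DG-Lie algebra
$\Hoch(C)$. We denote by $\Alt$ the projector
$\phi\mapsto\frac1{m!}\sum_{\sigma\in S_m}(-1)^\sigma\phi\circ\sigma$.

If $R$ is smooth then $D^{\poly}(R)[1]$ is a DG-Lie subalgebra of $\Hoch(R)$.
\emph{From now on we view $T^{\poly}(R)$ as a subspace of $D^{\poly}(R)$ by
means of \eqref{hkr}.} The Schouten bracket then becomes
$\Alt[-,-]$.\footnote{There are several sign conventions for the Schouten
bracket, see \cite{AMM}. This is the one for which \eqref{hkr} respects
brackets on cohomology.}

\subsection{$L_\infty$-morphisms}
Let $\fg$ be a DG-Lie algebra with differential $d_\fg$. The symmetric
algebra $S(\fg[1])$ has a coproduct $\Delta$ for which $\fg[1]$ is primitive.
Let $Q$ be the coderivation whose only Taylor coefficients are
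\[
Q_1(a)=-d_\fg a,\qquad Q_2(aa')=(-1)^{|a|}[a,a'] .
\]
An $L_\infty$-morphism from $\fg$ to a DG-Lie algebra $\fh$ is a map
$\Psi:S(\fg[1])\to\fh[1]$ of degree zero such that $\Psi(1)=0$ and
\begin{equation}\label{linf}
\Psi Q=Q_1\Psi+\tfrac12\,Q_2(\Psi\otimes\Psi)\Delta .
\end{equation}
Its restriction to $S^n(\fg[1])$ is written $\Psi_n$. We call $\Psi$ a
quasi-isomorphism if the map of complexes $\Psi_1$ is one.

\subsection{The case of affine space}
Put $P=k[t_1,\ldots,t_d]$. Then
\[
D^{\poly}(P)[1]=P\otimes E,\qquad T^{\poly}(P)[1]=P\otimes E',
\]
where $E$ has the basis
$\partial^{\alpha_1}\otimes\cdots\otimes\partial^{\alpha_m}$ ($m\ge0$) and
$E'\subset E$ is spanned by the elements \eqref{hkr}. The differential $b$ is
$P$-linear, preserves $E$ and vanishes on $E'$. We say that a multilinear
operation $\Phi$ between these spaces has \emph{constant coefficients} if
\begin{equation}\label{const}
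\Phi(f_1e_1,\ldots,f_ne_n)=\sum_{\alpha=(\alpha_1,\ldots,\alpha_n)}
\partial^{\alpha_1}(f_1)\cdots\partial^{\alpha_n}(f_n)\,
\Phi_\alpha(e_1,\ldots,e_n)
\end{equation}
for $f_i\in P$ and $e_i$ in $E$ or $E'$. Here the $\Phi_\alpha$ take values in
$E$ or $E'$, and almost all of them vanish on given $e_1,\ldots,e_n$. They
are uniquely determined by $\Phi$. Both brackets, $b$ and $\Alt$ have
constant coefficients.

\begin{theorems}[Kontsevich {\cite[\S4.6, \S6, \S7]{Ko1}}]\label{local}
The inclusion $(E',0)\to(E,b)$ is a quasi-isomorphism. There is an
$L_\infty$-morphism
\[
\Uscr:T^{\poly}(P)[1]\to D^{\poly}(P)[1]
\]
such that $\Uscr_1$ is the inclusion, every $\Uscr_n$ has constant
coefficients, and for $n\ge2$ the following hold.
\begin{itemize}
\item[(P4)] $\Uscr_n$ vanishes if all its arguments are vector fields.
\item[(P5)] $\Uscr_n$ vanishes if one of its arguments is a linear vector
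field $t_j\partial_i$.
\end{itemize}
\end{theorems}

In \cite{Ko1} the coefficients are smooth functions on $\RR^d$. The formulas
given there are of the form \eqref{const}, so they restrict to polynomials,
and we may then extend scalars to $k$. We fix $\Uscr$ once and for all.

\subsection{Change of coefficients}
\begin{definitions}
A \emph{frame} on a graded commutative algebra $C$ consists of elements
$y_1,\ldots,y_d\in C^0$ and commuting derivations $\xi_1,\ldots,\xi_d$ of
degree zero such that $(\xi_i(y_j))_{ij}$ is the identity matrix.
\end{definitions}

Given a frame, we let $f\,\partial^{\alpha_1}\otimes\cdots\otimes
\partial^{\alpha_m}\in C\otimes E$ act as the cochain
\[
(c_1,\ldots,c_m)\mapsto f\,\xi^{\alpha_1}(c_1)\cdots\xi^{\alpha_m}(c_m).
\]
The resulting map $C\otimes E\to\Hoch(C)$ is injective. Indeed, the
coefficient of a term of minimal total order is recovered, up to a non-zero
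scalar, by evaluating at $(y^{\alpha_1},\ldots,y^{\alpha_m})$. Let
\[
\ft\subset\fd\subset\Hoch(C)
\]
be the images of $C\otimes E'$ and $C\otimes E$. An operation $\Phi$ with
constant coefficients defines an operation $\Phi^C$ on these spaces: in
\eqref{const} take $f_i\in C$, replace $\partial^{\alpha_i}(f_i)$ by
$\xi^{\alpha_i}(f_i)$, and insert the Koszul sign.

\begin{lemmas}\label{transfer}
Let $C$ be equipped with a frame.
\begin{enumerate}
\item The subspace $\fd$ is a DG-Lie subalgebra of $\Hoch(C)$, and $\ft$ is a
graded Lie algebra for $\Alt[-,-]$. These structures are obtained from those
over $P$ by $\Phi\mapsto\Phi^C$. Moreover $\Uscr^C$ is an $L_\infty$-morphism
$(\ft,0)\to(\fd,b)$.
\item For $n\ge2$ the map $\Uscr^C_n$ vanishes if all its arguments have arity
one, or if one of them is a $k$-linear combination of the $y_j\xi_i$.
\item Let $\theta$ be a homogeneous derivation of $C$ commuting with the
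$\xi_i$. Then $[\theta,fe]=\theta(f)e$ for $f\in C$, $e\in E$. For every
$\Phi$ with constant coefficients we have, with Koszul signs,
\[
[\theta,\Phi^C(a_1,\ldots,a_n)]
=\sum_i\pm\,\Phi^C(a_1,\ldots,[\theta,a_i],\ldots,a_n).
\]
\end{enumerate}
\end{lemmas}
\begin{proof}
(1) Insert the cochain $f'e'$ in the $i$-th slot of $fe$ and expand by the
Leibniz rule. The result is the same expression as over $P$, because the sign
for moving $f'e'$ past the first $i-1$ arguments cancels the sign for moving
the derivatives of $f'$ back to $f$. The factor $(-1)^{(m-1)q}$ in
\eqref{gerst} is the Koszul sign for moving $f'$ past $e$. Hence the
Gerstenhaber bracket restricts to $[-,-]^C$ on $\fd$, and $b$ restricts to
$b^C$. Since $C$ is graded commutative, $\Alt$ restricts to $\Alt^C$.

Next, $\Phi\mapsto\Phi^C$ is linear and respects composition and permutation
of arguments. This is because the coefficients of a composed or permuted
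operation are computed from the Leibniz rule, the commutativity of the
product and the commutativity of the derivations, all of which hold in $C$.
So the Lie algebra axioms and the identities \eqref{linf} carry over from $P$
to $C$.

(2) Take $\Phi=\Uscr_n$. By (P4) all
$\Phi_\alpha(\partial_{i_1},\ldots,\partial_{i_n})$ vanish, which gives the
first claim. Let $1_j\in\NN^d$ be the $j$-th unit vector. Substituting
$t_j\partial_i$ as first argument in \eqref{const}, we see that (P5) says
\[
t_j\,\Phi_{(0,\alpha_2,\ldots,\alpha_n)}(\partial_i,e_2,\ldots,e_n)
+\Phi_{(1_j,\alpha_2,\ldots,\alpha_n)}(\partial_i,e_2,\ldots,e_n)=0
\]
in $P\otimes E$. So both summands are zero. Thus $\Uscr_n$ differentiates the
coefficients of a vector field at least twice, and the second claim follows.

(3) The first formula follows from the Leibniz rule for $\theta$. Given this,
the second one is obtained by applying $\theta$ to the products
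$\xi^{\alpha_1}(f_1)\cdots\xi^{\alpha_n}(f_n)$.
\end{proof}

\section{Generic coordinates}\label{generic}
Until \S\ref{sheaves} we fix a smooth $k$-algebra $R$ which admits a system
of parameters $x_1,\ldots,x_d$. The parameters are used in computations, but
the objects $C$, $\omega$ and $A$ do not depend on them.

\subsection{Basic definitions}
Let $W$ be the graded vector space with basis $y_1,\ldots,y_d$ in degree zero
and $\eta_1,\ldots,\eta_d$ in degree one. We regard $y$ and $\eta$ as column
vectors. The symmetric algebra $S_R(D(R)\otimes W)$ is the free graded
commutative $R$-algebra on the symbols $\partial^\alpha y_i$ and
$\partial^\alpha\eta_i$. It is a left $D(R)$-module on which $\Der(R)$ acts by
derivations. Let $g=(\partial_jy_i)_{ij}$ be the Jacobian matrix and put
\[
C=S_R(D(R)\otimes W)[1/\det g].
\]
A change of parameters multiplies $\det g$ by a unit of $R$, so it does not
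affect $C$. The action of $D(R)$ extends to $C$ by the quotient rule.

A homogeneous linear map $\theta:W\to C$ extends uniquely to an $R$-linear
derivation of $C$ which commutes with $\Der(R)$, namely by
$\theta(\partial^\alpha w)=\partial^\alpha\theta(w)$. In this way we define
derivations $\delta$ of degree $1$ and $\iota_M$ of degree $-1$, for
$M\in\gl_d(k)$, by
\[
\delta y=\eta,\quad\delta\eta=0,\qquad\qquad
\iota_My=0,\quad\iota_M\eta=My .
\]
Thus $(C,\delta)$ is the De Rham complex $\Omega^\cdot_{C^0/R}$.

Let $L=C\cdot\Der(R)=\bigoplus_jC\partial_j$. This space of derivations of $C$
is closed under commutators, and it is stable under $[\delta,-]$ and
$[\iota_M,-]$. As $g$ is invertible, the map
\begin{equation}\label{values}
L\to C^{\oplus d}:\lambda\mapsto(\lambda(y_1),\ldots,\lambda(y_d))
\end{equation}
is bijective. Let $\xi_1,\ldots,\xi_d$ be the basis of $L$ corresponding to
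the standard basis. Explicitly, $\xi_i=\sum_j(g^{-1})_{ji}\partial_j$.

\begin{lemmas}\label{twoframes}
Both $(x_i,\partial_i)_i$ and $(y_i,\xi_i)_i$ are frames on $C$. They define
the same subspaces $\ft\subset\fd$ of $\Hoch(C)$.
\end{lemmas}
\begin{proof}
The commutator $[\xi_i,\xi_j]$ lies in $L$ and kills $y$, so it is zero by
\eqref{values}. The other conditions for a frame are clear. The $\partial_i$
and the $\xi_i$ are two bases of $L$, related by a matrix over $C^0$. Hence
their exterior products span the same $C$-module. By the Leibniz rule each
$\xi^\alpha$ is a $C^0$-linear combination of the $\partial^\beta$, and
conversely. So the two versions of $\fd$ agree as well.
\end{proof}

The first frame gives
\begin{equation}\label{tensor}
\ft=C\otimes_RT^{\poly}(R)[1],\qquad\fd=C\otimes_RD^{\poly}(R)[1].
\end{equation}
These identifications come from the action of $D(R)$ on $C$, so they do not
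depend on the parameters. By Lemma \ref{transfer}(1)(3) for this frame,
$T^{\poly}(R)[1]\subset\ft$ and $D^{\poly}(R)[1]\subset\fd$ are Lie
subalgebras, and in terms of \eqref{tensor} we have
\begin{equation}\label{actions}
b=1\otimes b,\qquad[\delta,-]=\delta\otimes1,\qquad
[\iota_M,-]=\iota_M\otimes1 .
\end{equation}
The second frame is canonical. \emph{From now on $\Uscr:\ft\to\fd$ stands for
$\Uscr^C$, formed with the frame $(y_i,\xi_i)_i$.}

\subsection{The Maurer-Cartan form}
The derivation $\delta$ does not commute with the $\xi_i$. To correct this
put
\[
\omega=\sum_i\eta_i\xi_i\in L,\qquad\delta_0=\delta-\omega .
\]

\begin{lemmas}\label{mc}
The derivations $\delta_0$ and $\iota_M$ commute with the $\xi_i$, and
\[
[\delta_0,\delta_0]=0,\qquad
[\delta_0,\omega]+\tfrac12[\omega,\omega]=0,\qquad
[\iota_M,\omega]=\sum_{i,j}M_{ij}\,y_j\xi_i .
\]
\end{lemmas}
\begin{proof}
We have $\delta_0y=0$. Hence $[\delta_0,\xi_i]$ and
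$[\delta_0,\delta_0]=[\omega,\omega]-2[\delta,\omega]$ kill $y$. Both lie in
$L$, so they vanish by \eqref{values}. Expanding
$[\delta_0+\omega,\delta_0+\omega]=0$ now gives the second equation. Finally
$[\iota_M,\xi_i]$ is an element of $L$ of degree $-1$, so it is zero. This
gives the third equation.
\end{proof}

\subsection{An acyclicity result}
Consider the DG-subalgebra of basic forms
\[
A=\{c\in C\mid\iota_Mc=\iota_M\delta c=0\text{ for all }M\in\gl_d(k)\}.
\]

\begin{propositions}\label{basic}
There is a polynomial ring $k[z]$ such that $A\cong\Omega^\cdot_{k[z]}\otimes R$
as DG-algebras over $R$.
\end{propositions}
\begin{proof}
The columns of $g$ are the $\partial^\alpha y$ with $|\alpha|=1$. For
$|\alpha|\neq1$ we replace the column of variables $\partial^\alpha y$ by
$z_\alpha=g^{-1}\partial^\alpha y$. Let $k[z]$ be the polynomial ring in the
entries of the $z_\alpha$. Then
\[
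C^0=k[\GL_d]\otimes k[z]\otimes R,\qquad
C=\Omega^\cdot_{\GL_d}\otimes\Omega^\cdot_{k[z]}\otimes R,
\]
where $g$ is the coordinate on $\GL_d$.

We have $\iota_M\delta(\partial^\alpha y)=M\partial^\alpha y$. So $\iota_M$ is
the contraction with the $R$-linear vector field which sends each
$\partial^\alpha y$ to $M\partial^\alpha y$. This vector field sends $g$ to
$Mg$ and kills the $z_\alpha$. Thus the $\iota_M$ act on the first factor
only, as the contractions with the right invariant vector fields. These span
the tangent bundle of $\GL_d$. So a form $c$ is killed by all $\iota_M$ if and
only if it lies in $k[\GL_d]\otimes\Omega^\cdot_{k[z]}\otimes R$. For such $c$
the condition $\iota_M\delta c=0$ says that its coefficients in $k[\GL_d]$
have zero differential, that is, they are constant.
\end{proof}

\begin{examples}
Let $R=k[x]$. Then $C^0=R[y,y',y'',\ldots][1/y']$ and $\xi=\partial/y'$. The
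algebra $A$ is generated over $R$ by $z_n=y^{(n)}/y'$ and $\delta z_n$ for
$n\ne1$. The coefficient $\eta$ of $\omega$ satisfies
\[
\iota_1\eta=y,\qquad\iota_1(\xi\eta)=1,\qquad\xi^2\eta=(\delta z_2)/y' .
\]
So $\iota_1$ kills $\xi^n\eta$ precisely when $n\ge2$. By (P5) these are the
only derivatives of $\eta$ which occur in \eqref{formula}.
\end{examples}

\begin{remarks}
The scheme $\Spec C^0$ parametrizes infinite jets of \'etale maps from
$X=\Spec R$ to $\mathbb{A}^d$. Inverting jets identifies it with
$X^{\mathrm{coord}}\times\mathbb{A}^d$, where $X^{\mathrm{coord}}$ is the
bundle of formal coordinate systems of \cite{Ko1,Ye,VdB}. We do not need this.
\end{remarks}

\section{Global formality}\label{global}
\subsection{Twisting}
Define $F:S(\ft[1])\to\fd[1]$ by $F(1)=0$ and by \eqref{formula} for
$n\ge1$. The maps $\Uscr_n$ preserve the weight, and $\omega$ has arity one
and weight one. Hence if $\gamma_i$ has arity $m_i$, then the $j$-th term of
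\eqref{formula} has arity $\sum_im_i+2-2n-j$. This is negative for large $j$,
so the sum is finite.

\begin{lemmas}\label{twist}
$F$ is an $L_\infty$-morphism $(\ft,[\delta,-])\to(\fd,b+[\delta,-])$.
\end{lemmas}
\begin{proof}
By Lemma \ref{mc} and Lemma \ref{transfer}(3), $[\delta_0,-]$ is a derivation
of square zero of $\ft$ and of $\fd$ which commutes with $b$ and with
$\Uscr$. Adding it to both differentials adds the same term to the two sides
of \eqref{linf}. So $\Uscr$ is an $L_\infty$-morphism
\[
(\ft,[\delta_0,-])\to(\fd,b+[\delta_0,-]).
\]
Let $Q$ denote the coderivations for these differentials, and $Q'$ those for
the differentials in the statement. As $\delta=\delta_0+\omega$ we have
$Q'_1a=Q_1a+Q_2(\omega a)$ and $Q_2'=Q_2$. (On $\ft$ we use here that
$[\omega,-]$ commutes with $\Alt$.)

The element $\omega$ has degree zero in $\ft[1]$. Write
$e^\omega=\sum_j\omega^j/j!$. This series has one term in each weight, and
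the identities below are to be read weight by weight. Lemma \ref{mc} gives
$Q_1\omega+\frac12Q_2(\omega^2)=0$, and Lemma \ref{transfer}(2) gives
$\Uscr(e^\omega)=\omega$. Also $\Delta e^\omega=e^\omega\otimes e^\omega$.
Hence for $w\in S^n(\ft[1])$ with $n\ge1$ we have
\begin{align*}
Q(e^\omega w)&=e^\omega\,Q'w,\\
(\Uscr\otimes\Uscr)\Delta(e^\omega w)
&=(F\otimes F)\Delta w+\omega\otimes Fw+Fw\otimes\omega .
\end{align*}
Evaluating the identity \eqref{linf} for $\Uscr$ on $e^\omega w$ we find
\[
FQ'w=Q_1Fw+Q_2(\omega\cdot Fw)+\tfrac12Q_2(F\otimes F)\Delta w .
\]
This is \eqref{linf} for $F$ and $Q'$.
\end{proof}

By \eqref{actions} the Lie algebra $T^{\poly}(R)[1]$, with zero differential,
is a DG-Lie subalgebra of $(\ft,[\delta,-])$. We restrict $F$ to it.

\subsection{Descent}
Put
\[
\fk=\{\phi\in\fd\mid[\iota_M,\phi]=0\text{ for all }M\},\qquad
\fl=\{\phi\in\fk\mid[\delta,\phi]\in\fk\}.
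\]
These are graded Lie subalgebras of $\fd$. They contain $\mu$, so they are
stable under $b$. Since $\delta^2=0$, it follows that $\fl$ is a DG-Lie
subalgebra of $(\fd,b+[\delta,-])$. As $D^{\poly}(R)$ is free over $R$, we
obtain from \eqref{actions} an equality of complexes
\begin{equation}\label{ell}
\fl=A\otimes_RD^{\poly}(R)[1].
\end{equation}

\begin{lemmas}\label{descent}
$F$ defines an $L_\infty$-morphism $T^{\poly}(R)[1]\to\fl$.
\end{lemmas}
\begin{proof}
Let $w=\gamma_1\cdots\gamma_n$ with $n\ge1$ and $\gamma_i\in T^{\poly}(R)$.
Then $[\iota_M,\gamma_i]=0$ by \eqref{actions}. Since $\iota_M$ commutes with
the $\xi_i$, Lemma \ref{transfer}(3) shows that $[\iota_M,\Uscr_n(w)]=0$ and
that
\[
[\iota_M,\Uscr_{n+j}(\omega^jw)]
=\pm\,j\,\Uscr_{n+j}([\iota_M,\omega]\,\omega^{j-1}w)\qquad(j\ge1).
\]
Here $n+j\ge2$, so the right hand side vanishes by Lemma \ref{mc} and Lemma
\ref{transfer}(2). Hence $Fw\in\fk$ for all such $w$.

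Now let $Q$ be the coderivation for $T^{\poly}(R)[1]$. Equation \eqref{linf}
for $F$ reads
\[
[\delta,Fw]=-bFw-FQw+\tfrac12Q_2(F\otimes F)\Delta w .
\]
By what we have just shown, every term on the right lies in $\fk$. Thus
$Fw\in\fl$.
\end{proof}

\subsection{Quasi-isomorphisms}
Let $\nu:D^{\poly}(R)[1]\to\fl$ be the inclusion. It is a morphism of DG-Lie
algebras.

\begin{propositions}\label{qis}
Both $\nu$ and $F_1$ are quasi-isomorphisms, and $H(\nu)^{-1}H(F_1)$ is the HKR
map \eqref{hkr}.
\end{propositions}
\begin{proof}
By \eqref{ell} and Proposition \ref{basic} we have
$\fl\cong\Omega^\cdot_{k[z]}\otimes D^{\poly}(R)[1]$ as complexes. The
inclusion $k\to\Omega^\cdot_{k[z]}$ is a quasi-isomorphism by the Poincar\'e
lemma, which extends to infinitely many variables by taking a union. Hence
$\nu$ is a quasi-isomorphism. Setting $z=\delta z=0$ defines a map of complexes
$\epsilon:\fl\to D^{\poly}(R)[1]$ with $\epsilon \nu=\id$. So
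$H(\epsilon)=H(\nu)^{-1}$.

For $\gamma\in T^{\poly}(R)$, formula \eqref{formula} shows that $F_1(\gamma)$
is the sum of $\Uscr_1(\gamma)=\gamma$ and of terms of positive weight. The
latter are killed by $\epsilon$. Therefore $\epsilon F_1$ is the inclusion
\eqref{hkr}. In terms of the parameters this is the map
$R\otimes E'\to R\otimes E$, which is a quasi-isomorphism by Theorem
\ref{local}.
\end{proof}

\subsection{The global case}\label{sheaves}
\begin{theorems}\label{sheafthm}
There are a sheaf of DG-Lie algebras $\fl_X$ and quasi-isomorphisms
\[
\Tscr_X^{\poly}[1]\xrightarrow{\ F\ }\fl_X\xleftarrow{\ \nu\ }\Dscr_X^{\poly}[1],
\]
where $F$ is an $L_\infty$-morphism and $\nu$ is a morphism of sheaves of
DG-Lie algebras. They depend only on $\Uscr$ and are natural for \'etale maps.
On cohomology sheaves $H(\nu)^{-1}H(F_1)$ is the HKR map.
\end{theorems}
\begin{proof}
The affine open subsets $\Spec R\subset X$ which admit a system of parameters
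form a basis for the topology. For each of them we have defined $\fl$, $F$ and
$\nu$, independently of the parameters.

Let $R\to R'$ be \'etale, for example the restriction to a smaller affine open
subset. We indicate the objects attached to $R'$ by a prime. Parameters for
$R$ are parameters for $R'$, so $C'=R'\otimes_RC$, and
$\fl'=R'\otimes_R\fl$ by the description of $A$ in Proposition \ref{basic}.
The map $C\to C'$ preserves $y$ and $\eta$ and commutes with $\Der(R)$. Hence
it is compatible with both frames and with $\delta$, $\iota_M$ and $\omega$.
So $\fl\to\fl'$ is a morphism of DG-Lie algebras which commutes with $F$ and
$\nu$.

It follows that the $\fl$ are the sections of a graded quasi-coherent sheaf
$\fl_X$, that the differential, the bracket, $F$ and $\nu$ are defined on all
of $X$, and that they are natural for \'etale maps. The remaining assertions
are local, and they are contained in Proposition \ref{qis}.
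\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to replace $F$ by morphisms of DG-Lie algebras. As in \cite{VdB} we
use the bar-cobar construction, in the following form \cite[\S2.2 and
Prop.~3.3.2]{Hi}. For a DG-Lie algebra $\fg$, the free Lie algebra
$\Omega\mathrm{B}\fg$ on $S^{\ge1}(\fg[1])[-1]$ has a natural differential for
which $\fg$ is a subcomplex. The $L_\infty$-morphisms $\Psi:\fg\to\fh$
correspond naturally to the morphisms of DG-Lie algebras
$\Psi^\flat:\Omega\mathrm{B}\fg\to\fh$, and $\Psi^\flat|_\fg=\Psi_1$. Finally
$\id^\flat:\Omega\mathrm{B}\fg\to\fg$ is a quasi-isomorphism.

Let $\Gscr$ be the sheaf associated to the presheaf
$U\mapsto\Omega\mathrm{B}(\Tscr_X^{\poly}(U)[1])$. We get morphisms of sheaves
of DG-Lie algebras
\[
\Tscr_X^{\poly}[1]\xleftarrow{\ \id^\flat\ }\Gscr
\xrightarrow{\ F^\flat\ }\fl_X\xleftarrow{\ \nu\ }\Dscr_X^{\poly}[1],
\]
which are natural for \'etale maps. The first is a quasi-isomorphism because
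sheafification is exact. Its inverse on cohomology is induced by the inclusion
$\Tscr_X^{\poly}[1]\subset\Gscr$. Hence
$H(F^\flat)H(\id^\flat)^{-1}=H(F_1)$, and Theorem \ref{sheafthm} finishes the
proof.
\end{proof}

\begin{remarks}
The hypothesis $\RR\subset k$ enters only through Theorem \ref{local}. The
proof applies over any field of characteristic zero over which a morphism
$\Uscr$ with the stated properties is given. We did not assume that $X$ is
separated or quasi-compact.
\end{remarks}

\end{document}
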